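\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypotheses}[lemma]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\stern}{star}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\globlip}{\widehat{\operatorname{Lip}}}

\begin{document}

\title{A Short Proof of the $\sigma$-Porosity of Sets of Strict Contractions on Geodesic Metric Spaces}
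\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent\textbf{Abstract.}
  Bargetz, Dymond and Reich studied nonexpansive mappings between star-shaped subsets of metric spaces. They proved that those with a nonexpansive extension which is a strict contraction on a given open set form a $\sigma$-porous set. We give a short and elementary proof of their theorem, based on a single perturbation in the range. The proof requires no curvature condition on the domain. It also yields their results on the Lipschitz constant at typical points and on set-valued mappings.
\end{abstract}

\section{Introduction}
A self-mapping $f$ of a metric space $(C,\rho)$ which satisfies
\[
  \rho(f(x),f(y))\leq L\rho(x,y)\qquad\text{for all }x,y\in C
\]
is called \emph{nonexpansive} if one can take $L=1$, and a \emph{strict contraction} if one can take $L<1$. When $C$ is a bounded, closed and convex subset of a Banach space, every strict contraction has a fixed point, whereas a nonexpansive mapping may have none. F.~S.~De Blasi and J.~Myjak showed in~\cite{DM1976,DM1989} that such failures are rare: they are confined to a $\sigma$-porous subset of the space of nonexpansive mappings. They also showed that in Hilbert spaces Banach's fixed point theorem does not account for this, because the strict contractions form a $\sigma$-porous set too. C.~Bargetz and M.~Dymond extended the latter result to all Banach spaces in~\cite{BD2016}.

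In~\cite{BDR2017} Bargetz, Dymond and S.~Reich passed to star-shaped subsets of a class of metric spaces which contains the hyperbolic spaces and the geodesic $\mathrm{CAT}(\kappa)$ spaces. Their results all rest on one statement, \cite[Theorem~3.2]{BDR2017}. Its proof sorts the mappings by their Lipschitz constants along certain segments. Vitali's covering theorem provides a point at which a given mapping is steep at all small scales. The mapping is then made steeper by a deformation of its domain, built from a Lipschitz retraction and two cut-off functions. Mappings which are constant along the segments need a second construction, which takes place in the range.

Dymond later found an independent and elementary proof for bounded convex subsets of Banach spaces~\cite{Dym2021}. Bargetz, Reich and D.~Thimm adapted it to unbounded hyperbolic spaces in~\cite{BRT2022}. Here the mapping is modified three times: a small ball of the domain is collapsed to its centre, the range is contracted, and a peak of slope one is inserted. This method has the advantage of giving information about typical points of non-separable domains. However, its first step uses the convexity of the domain and its second a global contraction of the range, and the hypotheses of~\cite{BDR2017} provide neither. We know of no proof of \cite[Theorem~3.2]{BDR2017} in full generality other than the original one.

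The purpose of this note is to prove that theorem by modifying the mapping only once. We keep two ingredients of the earlier work. The first, from~\cite{BD2016}, is to sort the mappings by a slope which a small perturbation increases by a definite amount. The second is the perturbation used for the degenerate case in~\cite[Lemmas~4.2 and~4.4]{BDR2017}, which pushes the values of $f$ on a small ball towards a point $y$ of the range. What is new is the choice of the slope: we measure the real function
\[
  x\mapsto\rho(f(x),y)
\]
instead of $f$. Pushing $f(v)$ towards $y$ need not move it away from another value $f(u)$, but it lowers this function at $v$ by exactly the length of the push. Hence one perturbation serves for all mappings. The deformation of the domain and the covering theorem disappear, and so does the curvature assumption on the domain.

Section~2 contains the definitions. In Section~3 we state a porosity theorem and deduce the results of~\cite{BDR2017} from it. This theorem is proved in Section~4, and Section~5 treats set-valued mappings. None of the proofs relies on a result from the papers cited above.

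\section{Preliminaries and notations}
We use the terminology of~\cite{BDR2017}. In any metric space, $B(x,r)$ is the open ball of radius $r$ about $x$, and $B(E,r):=\{x\colon\dist(x,E)<r\}$ for a set $E$.

\subsection{Nonexpansive mappings}
Let $C_X$ and $C_Y$ be non-empty subsets of metric spaces $(X,\rho_X)$ and $(Y,\rho_Y)$, and let $\theta\in X$. We give the set
\[
  \M=\M(C_X,C_Y):=\{f\colon C_X\to C_Y\colon\lip(f)\leq1\}
\]
the metric
\[
  d_\theta(f,g):=\sup_{x\in C_X}\frac{\rho_Y(f(x),g(x))}{1+\rho_X(x,\theta)}
\]
of~\cite{RZ2016}. For $f\in\M$ and a non-isolated point $x\in C_X$ we put
\[
  \lip(f,x):=\limsup_{x'\to x}\frac{\rho_Y(f(x),f(x'))}{\rho_X(x,x')},\qquad
  \globlip(f,x):=\sup_{x'\neq x}\frac{\rho_Y(f(x),f(x'))}{\rho_X(x,x')}.
\]
The symbol $F|_U$ stands for the restriction of a mapping $F$ to the part of its domain which lies in $U$.

\subsection{Porosity}
\begin{definition}
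  A subset $A$ of a metric space is \emph{porous} if for each $f\in A$ there is an $\alpha>0$ with the following property: for every sufficiently small $\varepsilon>0$, some $g\in B(f,\varepsilon)$ satisfies $B(g,\alpha\varepsilon)\cap A=\emptyset$. Countable unions of porous sets are called \emph{$\sigma$-porous}.
\end{definition}
This is lower porosity in the language of~\cite{Zaj2005}. Subsets of $\sigma$-porous sets are $\sigma$-porous. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\subsection{Geodesic metric spaces}
A \emph{metric segment} $[x,y]$ is the image of a compact interval under an isometric embedding which sends the ends of the interval to $x$ and $y$. Once the segment is specified, $(1-t)x\oplus ty$ denotes its point at distance $t\rho(x,y)$ from $x$, where $t\in[0,1]$. Thus
\begin{equation}\label{eq:segment}
  \rho\bigl((1-t)x\oplus ty,(1-t')x\oplus t'y\bigr)=|t-t'|\,\rho(x,y).
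\end{equation}
A set is \emph{geodesic} if it contains a metric segment between any two of its points.

Given a family $\F$ of metric segments and a set $C$, let $\stern(C)$ consist of those points of $C$ which are joined to every point of $C$ by a member of $\F$ contained in $C$. The set $C$ is \emph{star-shaped} if $\stern(C)\neq\emptyset$ and \emph{convex} if $\stern(C)=C$. Convex sets are geodesic.

\subsection{Spaces of temperate curvature}
\begin{definition}\label{def:temperate}
  A metric space $(Y,\rho_Y)$ with a family $\F$ of metric segments is \emph{of temperate curvature}, with constant $D_Y\in(0,\infty]$, if the following holds whenever $\rho_Y(x,y)<D_Y$.
  \begin{enumerate}[(i)]
  \item At most one member of $\F$ has endpoints $x$ and $y$.
  \item For each $\sigma>0$ there is a $\delta=\delta_Y(x,y,\sigma)>0$ such that
    \begin{equation}\label{eq:temperate}
      \rho_Y\bigl((1-t)z\oplus ty,(1-t)w\oplus ty\bigr)\leq(1+\sigma)\rho_Y(z,w)
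    \end{equation}
    for all $t\in[0,\delta)$ and all $z,w\in B(x,\delta)$ with $[z,y],[w,y]\in\F$.
  \end{enumerate}
\end{definition}
Examples include Banach spaces, hyperbolic spaces and geodesic $\mathrm{CAT}(\kappa)$ spaces; see \cite[Section~2.4]{BDR2017}.

\section{Main results}
The following assumptions are in force throughout Sections~3 and~4.
\begin{hypotheses}\label{hyp}
  The set $C_X$ is a non-empty subset of a metric space $X$, and each of its points is an endpoint of a metric segment of positive length contained in $C_X$. The set $C_Y$ is a non-singleton, star-shaped subset of a space $Y$ of temperate curvature, and $C_Y\subseteq B(\stern(C_Y),D_Y)$.
\end{hypotheses}
Every non-singleton, star-shaped set satisfies the condition on $C_X$. For $V\subseteq C_X$ and $c\in(0,1]$, let $\PP(V,c)$ be the set of all $f\in\M$ such that
\begin{equation}\label{eq:slack}
  \rho_Y(f(x),f(x'))\leq\rho_X(x,x')-c\min\{\rho_X(x,x'),1\}\qquad\text{for all }x\in V,\ x'\in C_X.
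\end{equation}

\begin{theorem}\label{thm:main}
  For every non-empty, relatively open set $V\subseteq C_X$ and every $c\in(0,1]$, the set $\PP(V,c)$ is a finite union of porous subsets of $\M$.
\end{theorem}

We prove this in Section~4. A strict contraction $f$ belongs to $\PP(C_X,1/n)$ as soon as $1/n\leq1-\lip(f)$, so we obtain \cite[Theorem~3.3]{BDR2017} at once.
\begin{corollary}\label{cor:strict}
  The strict contractions form a $\sigma$-porous subset of $\M$.
\end{corollary}

To state the main theorem of~\cite{BDR2017}, let $\conv(C_X)$ be any geodesic subset of $X$ containing $C_X$, and regard $Y$ as isometrically embedded in some space $\ell_\infty(\Omega)$. For $f\in\M$, let $\E(f)$ be the set of nonexpansive mappings $F\colon\conv(C_X)\to\ell_\infty(\Omega)$ which extend $f$.

\begin{theorem}\label{thm:BDR}
  If $U\subseteq X$ is open and meets $C_X$, then
  \[
    \Q(U):=\Bigl\{f\in\M\colon\inf_{F\in\E(f)}\lip(F|_U)<1\Bigr\}
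  \]
  is a $\sigma$-porous subset of $\M$.
\end{theorem}
This contains \cite[Theorem~3.2]{BDR2017}. That theorem reaches the same conclusion under the further assumptions that $X$ is weakly hyperbolic, $X$ and $Y$ are complete, $C_X$ and $C_Y$ are closed, $C_X$ is star-shaped, $\conv(C_X)$ is convex and $U\subseteq B(\stern(C_X),D_X)$.
\begin{proof}
  Choose $x_0\in C_X$ and $r\in(0,1]$ with $B(x_0,2r)\subseteq U$, and put $V:=C_X\cap B(x_0,r)$. Let $f\in\Q(U)$ and take $F\in\E(f)$ with $L:=\lip(F|_U)<1$. Given $x\in V$ and $x'\in C_X$, join them by a metric segment in $\conv(C_X)$, and let $z$ be its point at distance $m:=r\min\{\rho_X(x,x'),1\}$ from $x$. Both $x$ and $z$ lie in $U$, so
  \[
    \rho_Y(f(x),f(x'))\leq\|F(x)-F(z)\|+\|F(z)-F(x')\|\leq Lm+\rho_X(x,x')-m.
  \]
  This is~\eqref{eq:slack} with $c=(1-L)r$. Hence $\Q(U)\subseteq\bigcup_{n\geq1}\PP(V,1/n)$, and Theorem~\ref{thm:main} applies.
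\end{proof}

The results on typical points, \cite[Theorems~3.6 and~3.7]{BDR2017}, also follow directly from Theorem~\ref{thm:main}. In particular, the extension lemma \cite[Lemma~3.10]{BDR2017} is not needed.

\begin{theorem}\label{thm:residual}
  If $C_X$ is separable, then there is a $\sigma$-porous set $\widetilde{\N}\subseteq\M$ such that every $f\in\M\setminus\widetilde{\N}$ has the following properties.
  \begin{enumerate}[(i)]
  \item The set $\{x\in C_X\colon\globlip(f,x)=1\}$ is residual in $C_X$.
  \item If $C_X$ is geodesic, then $\{x\in C_X\colon\lip(f,x)=1\}$ is residual in $C_X$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $(V_i)$ be a countable base of non-empty open sets for $C_X$, put $\widetilde{\N}:=\bigcup_{i,n}\PP(V_i,1/n)$ and let $f\in\M\setminus\widetilde{\N}$. Denote by $G_n$ the set of $x\in C_X$ for which some $x_n\in C_X$ satisfies
  \begin{equation}\label{eq:witness}
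    \rho_Y(f(x),f(x_n))>\rho_X(x,x_n)-\tfrac1n\min\{\rho_X(x,x_n),1\}.
  \end{equation}
  This set is open in $C_X$ and meets every $V_i$, so $\bigcap_nG_n$ is residual. Let $x$ belong to this intersection and choose points $x_n$ as in~\eqref{eq:witness}. Then $x_n\neq x$ and $\globlip(f,x)>1-1/n$ for all $n$, which proves~(i).

  For~(ii), join $x$ to $x_n$ by a metric segment in $C_X$, and let $z_n$ be its point at distance $m_n:=n^{-1/2}\min\{\rho_X(x,x_n),1\}$ from $x$. By~\eqref{eq:witness},
  \[
    \rho_Y(f(x),f(z_n))\geq\rho_Y(f(x),f(x_n))-\bigl(\rho_X(x,x_n)-m_n\bigr)>(1-n^{-1/2})\,m_n.
  \]
  Since $0<m_n\to0$, we get $\lip(f,x)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix $V$ and $c$ as in the theorem, and write $\PP:=\PP(V,c)$ and $\eta:=c/3$.

Consider pairs $(\gamma,y)$, where $\gamma\colon[t_0,t_1]\to V$ is an isometric embedding of an interval of positive length and $y\in\stern(C_Y)$. We call such a pair \emph{admissible} for $f\in\M$ if
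\[
  0<\rho_Y(f(\gamma(t)),y)<D_Y\qquad\text{for all }t\in[t_0,t_1],
\]
and we define
\[
  s(f):=\sup\left\{\frac{\rho_Y(f(\gamma(t_1)),y)-\rho_Y(f(\gamma(t_0)),y)}{t_1-t_0}\colon(\gamma,y)\text{ is admissible for }f\right\},
\]
with $\sup\emptyset=-\infty$. Since $s(f)\in[-1,1]\cup\{-\infty\}$, the set $\PP$ is the union of finitely many of the sets
\[
  \PP_k:=\Bigl\{f\in\PP\colon\frac{k\eta}{2}<s(f)\leq\frac{(k+1)\eta}{2}\Bigr\}\quad(k\in\mathbb{Z}),\qquad
  \PP_{-\infty}:=\{f\in\PP\colon s(f)=-\infty\}.
\]
We show that each of them is porous. All the required holes come from the next lemma.

\begin{lemma}\label{lem:push}
  Let $f\in\PP$, $u\in V$ and $y\in C_Y$ satisfy $0<\rho_Y(f(u),y)<D_Y$. Assume that $y\in\stern(C_Y)$ or $f(V)\subseteq\stern(C_Y)$. Then there is an $\alpha>0$ with the following property: for every sufficiently small $\varepsilon>0$ and every $v\in V$ with $\rho_X(u,v)=\varepsilon$, there is a $g\in\M$ with $d_\theta(f,g)<\varepsilon$ such that all $h\in B(g,\alpha\varepsilon)$ satisfy
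  \begin{equation}\label{eq:hole}
    \rho_Y(h(u),f(u))<\tfrac14\eta\varepsilon\qquad\text{and}\qquad\rho_Y(h(v),y)<\rho_Y(f(v),y)-\tfrac34\eta\varepsilon.
  \end{equation}
\end{lemma}
\begin{proof}
  Put $d:=\rho_Y(f(u),y)$ and $\delta:=\min\{\delta_Y(f(u),y,\eta),1\}$. Let $\varepsilon$ be so small that
  \[
    C_X\cap B(u,2\varepsilon)\subseteq V\qquad\text{and}\qquad2\varepsilon<\min\{\delta,\ \delta d,\ D_Y-d\}.
  \]
  Given $v$, put $W:=C_X\cap B(v,\varepsilon)$ and $b:=\rho_Y(f(v),y)$. Then $b\geq d-\varepsilon>\varepsilon/\delta\geq\varepsilon$. Since $W\subseteq B(u,2\varepsilon)$, every $x\in W$ satisfies
  \[
    x\in V,\qquad f(x)\in B(f(u),\delta),\qquad\rho_Y(f(x),y)<D_Y,\qquad\rho_Y(f(x),y)\leq b+\varepsilon\leq2b.
  \]
  By the assumption on $\stern(C_Y)$, there is a segment $[f(x),y]\in\F$ inside $C_Y$, and it is unique by Definition~\ref{def:temperate}(i). We may therefore define $g\colon C_X\to C_Y$ by $g:=f$ outside $W$ and
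  \[
    g(x):=(1-\lambda(x))f(x)\oplus\lambda(x)y,\qquad\lambda(x):=\frac{\eta}{b}\bigl(\varepsilon-\rho_X(x,v)\bigr)\in(0,\delta),
  \]
  for $x\in W$. Then
  \begin{equation}\label{eq:move}
    \rho_Y(g(x),f(x))\leq2\eta\bigl(\varepsilon-\rho_X(x,v)\bigr)\qquad\text{for all }x\in W.
  \end{equation}

  To see that $g$ is nonexpansive, it suffices to consider $x\in W$ and $x'\in C_X$. Write $r:=\rho_X(x,x')$. If $x'\notin W$, then $\varepsilon-\rho_X(x,v)\leq\min\{r,1\}$, so~\eqref{eq:move} and~\eqref{eq:slack} give
  \[
    \rho_Y(g(x),g(x'))\leq2\eta\min\{r,1\}+r-3\eta\min\{r,1\}\leq r.
  \]
  If $x'\in W$, then $r<1$. Passing through the point $(1-\lambda(x))f(x')\oplus\lambda(x)y$ and using~\eqref{eq:temperate}, \eqref{eq:segment} and then~\eqref{eq:slack}, we obtain
  \begin{align*}
    \rho_Y(g(x),g(x'))&\leq(1+\eta)\rho_Y(f(x),f(x'))+2b\,|\lambda(x)-\lambda(x')|\\
    &\leq(1+\eta)(1-3\eta)r+2\eta r\leq r.
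  \end{align*}
  Thus $g\in\M$, and $d_\theta(f,g)\leq2\eta\varepsilon<\varepsilon$ by~\eqref{eq:move}.

  Finally, $g(u)=f(u)$ because $u\notin W$, and $\rho_Y(g(v),y)=(1-\lambda(v))b=b-\eta\varepsilon$. With $\alpha:=\eta/(8+4\rho_X(u,\theta))$, every $h\in B(g,\alpha\varepsilon)$ satisfies $\rho_Y(h(x),g(x))<\eta\varepsilon/4$ for $x\in\{u,v\}$. This gives~\eqref{eq:hole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{The sets $\PP_k$.} Let $f\in\PP_k$ and $a:=k\eta/2$. Since $s(f)>a$, there is an admissible pair $(\gamma,y)$ for which the continuous function
  \[
    [t_0,t_1]\to\mathbb{R},\qquad t\mapsto\rho_Y(f(\gamma(t)),y)-at,
  \]
  is larger at $t_1$ than at $t_0$. It therefore attains its maximum at some $\tau>t_0$. Put $u:=\gamma(\tau)$ and $d:=\rho_Y(f(u),y)\in(0,D_Y)$. For small $\varepsilon>0$, maximality shows that the point $v:=\gamma(\tau-\varepsilon)$ satisfies
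  \[
    \rho_Y(f(v),y)\leq d-a\varepsilon.
  \]
  Take $\alpha$ and $g$ from Lemma~\ref{lem:push} and let $h\in B(g,\alpha\varepsilon)$. By~\eqref{eq:hole},
  \[
    \rho_Y(h(u),y)-\rho_Y(h(v),y)>\bigl(d-\tfrac14\eta\varepsilon\bigr)-\bigl(d-a\varepsilon-\tfrac34\eta\varepsilon\bigr)=\bigl(a+\tfrac\eta2\bigr)\varepsilon.
  \]
  Moreover, $h$ maps $\gamma([\tau-\varepsilon,\tau])$ into $B(f(u),2\varepsilon)$, so the pair $(\gamma|_{[\tau-\varepsilon,\tau]},y)$ is admissible for $h$ once $2\varepsilon<\min\{d,D_Y-d\}$. Hence $s(h)>(k+1)\eta/2$ and $h\notin\PP_k$. This proves that $\PP_k$ is porous.

  \emph{The set $\PP_{-\infty}$.} Every point of $V$ is an endpoint of arbitrarily short metric segments of positive length in $V$. By continuity, a mapping $h\in\M$ therefore has an admissible pair if and only if
  \begin{equation}\label{eq:finite}
    0<\rho_Y(h(x),z)<D_Y\qquad\text{for some }x\in V\text{ and }z\in\stern(C_Y).
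  \end{equation}
  Let $f\in\PP_{-\infty}$. As~\eqref{eq:finite} fails for $f$ and $C_Y\subseteq B(\stern(C_Y),D_Y)$, we have $f(V)\subseteq\stern(C_Y)$. Fix $u\in V$. On a segment in $C_Y$ from $f(u)$ to any other point, choose $y$ with $0<\rho_Y(f(u),y)<D_Y$. For small $\varepsilon\in(0,D_Y/3)$, choose $v\in V$ with $\rho_X(u,v)=\varepsilon$, take $\alpha$ and $g$ from Lemma~\ref{lem:push}, and let $h\in B(g,\alpha\varepsilon)$. The second inequality in~\eqref{eq:hole} shows that $h(v)\neq f(v)$. The first shows that
  \[
    \rho_Y(h(v),f(v))\leq2\varepsilon+\rho_Y(h(u),f(u))<3\varepsilon<D_Y.
  \]
  So~\eqref{eq:finite} holds with $x=v$ and $z=f(v)$, and $h\notin\PP_{-\infty}$. Thus $\PP_{-\infty}$ is porous as well.
\end{proof}

\begin{remark}
  By~\eqref{eq:move}, the mapping $g$ is uniformly $2\eta\varepsilon$-close to $f$. The same proofs therefore give all results of Section~3 for the space of bounded nonexpansive mappings with the metric of uniform convergence.
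\end{remark}

\section{An application to set-valued mappings}
Let $(X,\rho)$ be a hyperbolic space in the sense of~\cite{BDR2017}. All we need is that one metric segment is selected between each pair of points, in such a way that
\begin{equation}\label{eq:hyperbolic}
  \rho\bigl((1-t)x\oplus tz,(1-t)y\oplus tz\bigr)\leq(1-t)\rho(x,y)\qquad\text{for all }x,y,z\in X,\ t\in[0,1].
\end{equation}
Let $C\subseteq X$ be closed, non-singleton and star-shaped, and let $\B(C)$ be the space of its non-empty, closed and bounded subsets with the Pompeiu--Hausdorff metric $H$. We recover \cite[Corollary~5.3]{BDR2017}, using the segments of \cite[Lemma~5.1]{BDR2017} with a single centre.

\begin{corollary}
  The conclusions of Corollary~\ref{cor:strict} and Theorem~\ref{thm:residual} hold for $C_X=C$ and $C_Y=\B(C)$, the latter provided that $C$ is separable.
\end{corollary}
\begin{proof}
  We check Hypotheses~\ref{hyp} with $Y=\B(C)$. Fix $p\in\stern(C)$. For $A\in\B(C)$ and $t\in[0,1]$, let $A_t\in\B(C)$ be the closure of $\{(1-t)a\oplus tp\colon a\in A\}$. By~\eqref{eq:segment},
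  \[
    H(A_t,A_{t'})\leq|t-t'|\,H(A,\{p\}).
  \]
  Since $A_0=A$ and $A_1=\{p\}$, the triangle inequality forces equality. Hence the sets $A_t$ form a metric segment from $A$ to $\{p\}$. Let $\F$ be the family of these segments. Its members are determined by their endpoints, and $\{p\}\in\stern(\B(C))$.

  Inequality~\eqref{eq:hyperbolic} gives $H(A_t,A'_t)\leq(1-t)H(A,A')$, which implies~\eqref{eq:temperate} for $y=\{p\}$. Any other $y\in\B(C)$ is an endpoint of only one member of $\F$, so~\eqref{eq:temperate} is trivial in that case. Thus $\B(C)$ is of temperate curvature with $D_Y=\infty$.
\end{proof}

\end{document}
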